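# A closed-manifold proof of Lott's obstructions to positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved three localized obstructions to positive scalar curvature, using almost flat, almost flat relative, and almost flat stable relative K-theory classes. We prove all three by one argument, with the original hypotheses and constants. The argument uses the Lichnerowicz formula, the divergence theorem, and the Atiyah–Singer theorem on a closed manifold. It needs no boundary value problem, orbifold index theorem, or parametrix construction.

## 1. The theorem

All bundles are smooth, complex and Hermitian, and all connections are metric. We measure curvatures $F$ and covariant derivatives of bundle maps in the operator norm, after inserting unit tangent vectors. Scalar curvature is denoted by $R$. The boundary of the Euclidean unit ball has positive mean curvature.

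**Almost flat classes.** We use the definitions of [L], which go back to Connes–Gromov–Moscovici [CGM] and Kubota [Ku]. Let $Y$ be a compact Riemannian manifold, possibly with boundary.

A class in $K^0(Y)$ is *almost flat* if, for every $\varepsilon>0$, it is represented by a graded bundle with a connection satisfying $|F|\le\varepsilon$. A class in $K^{-1}(Y)$ is almost flat if, for every $\varepsilon>0$, it is represented by a bundle $V$ with connection and a unitary automorphism $\sigma$ satisfying $|F^V|,|\nabla\sigma|\le\varepsilon$.

Let $A\subset Y$ be a compact submanifold of codimension zero. An *$\varepsilon$-flat triple* $(E,V,\sigma)$ on $(Y,A)$ consists of bundles with connection $E=E^+\oplus E^-$ on $Y$ and $V$ on $A$, and a unitary isomorphism
$$
\sigma:E^+\oplus V\to E^-\oplus V\quad\text{over }A,\qquad\text{with}\quad |F^E|,\ |F^V|,\ |\nabla\sigma|\le\varepsilon .
$$
Choose a bundle $G$ on $A$ and a trivial bundle $T$ on $Y$ with $T|_A=V\oplus G$. If $V=0$, take $G=T=0$. By definition, the triple represents
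$$
[W^+,W^-,\sigma\oplus 1_G]\in K^0(Y,A),\qquad W^\pm=E^\pm\oplus T. \tag{1}
$$
A class lies in $K^0_{af,st}(Y,A)$ if it has such a representative for every $\varepsilon>0$. It lies in $K^0_{af}(Y,A)$ if one can moreover take $V=0$. A relative class of odd degree has one of these properties if its product with the generator of $K^{-1}(S^1)$ does.

**Assumption.** Given $r_0,D>0$, put $r_0'=r_0^2D^2/256$ and $D'=D+32/(r_0D)$. Let $M$ be a connected Riemannian spin $n$-manifold, possibly with boundary and possibly incomplete. Let $K$ be a compact subset containing $\partial M$. Suppose that

- the distance neighborhood $N_{D'}(K)$ lies in a compact submanifold-with-boundary $\mathcal C$;
- $R>0$ on $K$;
- $R\ge r_0$ on $N_D(K)-K$;
- $R\ge -r_0'$ on $N_{D'}(K)-N_D(K)$.

**Theorem** (Lott [L, Theorems 1.2, 1.4, 1.6]). *Under this assumption the following hold.*

**(A)** *Suppose that $\partial M$ has nonnegative mean curvature. Let $\beta\in K^{-1}_{af}(\mathcal C)$ if $n$ is even, or $\beta\in K^0_{af}(\mathcal C)$ if $n$ is odd. Then*
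$$\int_{\partial M}\widehat A(T\partial M)\wedge\operatorname{ch}(\beta|_{\partial M})=0 .$$

**(B)** *Suppose that $\partial M=\emptyset$ and $K$ is a submanifold-with-boundary. Then every $\beta\in K^*_{af}(\mathcal C,\mathcal C-\operatorname{int}K)$ satisfies*
$$\int_{\mathcal C}\widehat A(TM)\wedge\operatorname{ch}(\beta)=0 .$$

**(C)** *Suppose that $\partial M=\emptyset$, that $K$ is a codimension-zero submanifold-with-boundary, and that $\partial K$ has nonnegative mean curvature as seen from $M-K$. Then the conclusion of (B) holds for every $\beta\in K^*_{af,st}(\mathcal C,\mathcal C-\operatorname{int}K)$.*

## 2. Previous proofs and what is new

Lott's proof builds on the Dirac operators with potential and local boundary conditions used by Cecchini–Zeidler [CZ]. It uses elliptic boundary theory and the boundary Dirac operator to show that the kernel vanishes. For (A) and (B), it computes the index by deforming to product data, doubling equivariantly, and applying the orbifold index theorem. For (C), it couples spinor fields defined on two different domains and computes the index by gluing four parametrices.

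Results close to (B) were obtained earlier by Gromov–Lawson [GL], Zhang [Z], Cecchini [C] and Cecchini–Zeidler [CZ], using relative index theory or boundary value problems. I know of no proof of (C) other than Lott's. Bi–Zhu [BZ] removed the dimension restriction from the exhaustion result that Lott uses to apply the theorem to manifolds of finite volume. That is a separate matter from proving the theorem.

**What is new is the proof.** We obtain (A), (B) and (C) from one estimate on a closed manifold. The operator is a bounded perturbation of the ordinary Dirac operator twisted by the bundles in (1), so its index needs no separate computation.

The obstacle to using (1) directly is that $G$ need not be almost flat. Neither need the extension of $V\oplus G$ over $K$. We give every such uncontrolled summand a mass $m$, chosen very large *after* the bundles are fixed. The mass then jumps along one hypersurface. When the mean curvature is nonnegative, the elementary inequality of Section 3 absorbs the jump.

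Several ingredients have precedents.

- The function $f$ in Section 5 is an unsmoothed version of Lott's, and the reduction to even dimensions follows his.
- Passing to a double goes back to [GL]. It is combined with a deformed Dirac operator in, for example, Su–Wang–Zhang [SWZ].
- That a large mass imitates a local boundary condition is the "infinite mass" principle of Berry–Mondragon [BM]. See [MOP] for a rigorous Euclidean version, including the analogue of (4) below, and [FF] for mass jumps in index theory.
- The Lemma below is a crude relative of the eigenvalue asymptotics for Robin Laplacians [PP].

No result from these papers is used. Besides basic topology and elliptic theory on closed manifolds, we use only the following two facts.

Let $X$ be a closed even-dimensional Riemannian spin manifold, with spinor bundle $S$ and Clifford multiplication $c$, where $c(v)^2=-|v|^2$. Let $W=W^+\oplus W^-$ be a graded bundle with connection. Give $S\otimes W$ the total grading, and let $\mathcal D=\sum_i c(e_i)\nabla_{e_i}$ be its Dirac operator.

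- **Lichnerowicz formula** [LM, II.8.17]. We have $\mathcal D^2=\nabla^*\nabla+R/4+c(F)$, where $c(F)=\sum_{i<j}c(e_i)c(e_j)F^W(e_i,e_j)$.
- **Atiyah–Singer theorem** [LM, III.13.10]. We have $\operatorname{ind}\mathcal D^+=\int_X\widehat A(TX)\wedge(\operatorname{ch}W^+-\operatorname{ch}W^-)$.

## 3. A trace inequality

In this section and the next, $Y$ is a compact Riemannian manifold, possibly with boundary. A closed hypersurface $\Sigma$ in its interior divides it into compact regions $L$ and $A$, with $L\cap A=\Sigma$. We write $H$ for the mean curvature of $\Sigma$ as part of the boundary of $A$.

**Lemma.** *Suppose that $H\ge0$, and let $\kappa>0$. There is $a>0$ such that, for all sufficiently large $m$, every smooth section $\xi$ of a bundle with connection on $Y$ satisfies*
$$
m\int_\Sigma|\xi|^2\ \le\ \int_Y|\nabla\xi|^2+\kappa\int_A|\xi|^2+(m^2-am)\int_L|\xi|^2 .
$$

*Proof.* Let $t$ be the signed distance from $\Sigma$, positive in $L$. Put $\nu=\chi(t)\nabla t$, where $\chi$ is smooth with small support, $\chi(0)=1$, and $0\le\chi<1$ elsewhere. Then $\nu$ is smooth, vanishes near $\partial Y$, and has $|\nu|<1$ off $\Sigma$. On $\Sigma$ it is the outward unit normal of $A$, and $\operatorname{div}\nu=H\ge0$ there.

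For every real $s$, the Cauchy–Schwarz inequality gives
$$
s\operatorname{div}(|\xi|^2\nu)\le|\nabla\xi|^2+\big(s^2|\nu|^2+s\operatorname{div}\nu\big)|\xi|^2. \tag{2}
$$
Choose $a>0$ with $a^2+a\max|\operatorname{div}\nu|\le\kappa$, and put $b=m-a$. Integrate (2) over $A$ with $s=a$, and over $L$ with $s=-b$:
$$
\begin{aligned}
a\int_\Sigma|\xi|^2&\le\int_A\big(|\nabla\xi|^2+\kappa|\xi|^2\big),\\
b\int_\Sigma|\xi|^2&\le\int_L\big(|\nabla\xi|^2+(b^2|\nu|^2-b\operatorname{div}\nu)|\xi|^2\big).
\end{aligned}
$$
After adding these, it remains to check that, for large $b$,
$$b^2|\nu|^2-b\operatorname{div}\nu\le b^2+ab=m^2-am .$$
This is clear where $\operatorname{div}\nu\ge-a$. The compact set $\{\operatorname{div}\nu\le-a\}$ misses $\Sigma$, so $|\nu|$ is bounded there by a constant less than $1$. Hence the inequality also holds there for large $b$. ∎

## 4. The vanishing argument

**Proposition.** *Let $Y=L\cup A$ be spin and of even dimension $n$, and let $\kappa>0$. Let $(E,V,\sigma)$ be an $\varepsilon$-flat triple on $(Y,A)$ with $n^2(\varepsilon+\varepsilon^2)\le\kappa$. Assume the following.*

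**(i)** *There is a function $f:A\to[0,\infty]$ such that $f_m=\min(f,m)$ is Lipschitz for each $m>0$, $f=0$ on $\Sigma$, $f=\infty$ on $A\cap\partial Y$, and*
$$\tfrac14R+\tfrac34f^2-|df|\ge3\kappa\quad\text{almost everywhere on }\{f<\infty\}.$$

**(ii)** *Either $E=0$, or else $L\cap\partial Y=\emptyset$ and $R/4\ge3\kappa$ on $L$.*

**(iii)** *Either $V=0$ or $H\ge0$.*

*With $W^\pm$ as in (1), define $u:W^+|_{\partial Y}\to W^-|_{\partial Y}$ to be $\sigma\oplus1_G$ on $A\cap\partial Y$ and $1_T$ on $L\cap\partial Y$. Then the class $[W^+,W^-,u]\in K^0(Y,\partial Y)$ satisfies*
$$\int_Y\widehat A(TY)\wedge\operatorname{ch}[W^+,W^-,u]=0. \tag{3}$$

*Proof.* **Step 1: closing up.** Choose any connection on $G$, and extend $\nabla^V\oplus\nabla^G$ arbitrarily to a connection on $T$ over $Y$. Give $W^\pm=E^\pm\oplus T$ the direct sum connections.

Let $X=Y\cup Y'$ be the double of $Y$, a closed spin manifold. Extend both $W^+$ and $W^-$ over $Y'$ by a copy of $W^-$, glued along $\partial Y$ by $u$ and by the identity respectively. Extend the Riemannian metric and the connections smoothly from $Y$ to $X$ in any way.

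By construction, $[W^+]-[W^-]$ is the image of $[W^+,W^-,u]$ under
$$K^0(Y,\partial Y)\cong K^0(X,Y')\to K^0(X).$$
By the Atiyah–Singer theorem, the integral in (3) therefore equals $\operatorname{ind}\mathcal D^+$.

**Step 2: the mass term.** All choices so far are now fixed. For $m>0$, define $\phi:W^+\to W^-$ and an endomorphism $\Phi$ of $S\otimes W$ by
$$
\phi=\begin{cases}
0_E\oplus m\,1_T&\text{on }L,\\
f_m\,\sigma\oplus m\,1_G&\text{on }A,\\
m\cdot\mathrm{id}&\text{on }Y',
\end{cases}
\qquad\qquad
\Phi=\gamma\otimes\begin{pmatrix}0&\phi^*\\ \phi&0\end{pmatrix},
$$
where $\gamma$ is the grading operator of $S$. Then $\Phi$ is bounded, odd and self-adjoint, and it anticommutes with Clifford multiplication. It is Lipschitz on each of the three regions. It is continuous across $\partial Y$, where $\phi=mu$. Across $\Sigma$, the map $\phi$ jumps by $m$ times the orthogonal projection onto $V\subset T$.

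Put $B=\mathcal D+\Phi$, and let $\psi$ be a smooth section of $S\otimes W$ on $X$. On each region $\Omega$ we have
$$\mathcal D\Phi+\Phi\mathcal D=c(\nabla\Phi):=\sum_ic(e_i)\nabla_{e_i}\Phi .$$
So Green's formula, with outward unit normal $\mathbf n$, gives
$$
2\operatorname{Re}\int_\Omega\langle\mathcal D\psi,\Phi\psi\rangle=\int_\Omega\langle\psi,c(\nabla\Phi)\psi\rangle+\int_{\partial\Omega}\langle c(\mathbf n)\psi,\Phi\psi\rangle .
$$
Sum over the three regions. The terms on $\partial Y$ cancel. The two terms on $\Sigma$ have a sum of absolute value at most $m\int_\Sigma|\psi_T|^2$, where $\psi_T$ is the component of $\psi|_Y$ in $S\otimes(T\oplus T)$. The Lichnerowicz formula now gives
$$
\|B\psi\|^2\ge\int_X\big(|\nabla\psi|^2+\langle\psi,P\psi\rangle\big)-m\int_\Sigma|\psi_T|^2, \tag{4}
$$
where, almost everywhere,
$$P=\tfrac14R+c(F)+\Phi^2+c(\nabla\Phi).$$

**Step 3: bounding $P$.** The connection and $\phi$ respect the splitting $W^\pm=E^\pm\oplus T$ on $L$ and the splitting $W^\pm=(E^\pm\oplus V)\oplus G$ on $A$. Hence $P$ is block diagonal. Below, $\Lambda$ denotes a constant that depends on the choices in Step 1 but not on $m$.

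- *The $E$-block on $L$*, if $E\neq0$. Here $\Phi=0$, so (ii) gives $P\ge R/4-n^2\varepsilon\ge2\kappa$.

- *The $(E\oplus V)$-block on $A\cap\{f<m\}$.* Using $n\varepsilon f\le f^2/4+n^2\varepsilon^2$ and (i), we get
$$P\ge\tfrac14R-n^2\varepsilon+f^2-|df|-n\varepsilon f\ge 3\kappa-n^2(\varepsilon+\varepsilon^2)\ge2\kappa .$$

- *The $T$-block on $L$.* Both copies of $T$ carry the same connection, so $\nabla\Phi=0$ and $P\ge m^2-\Lambda$.

- *Everything else*, namely the $G$-block on $A$, the $(E\oplus V)$-block on $\{f\ge m\}$, and the whole bundle on $Y'$. Here $\phi$ is $m$ times a fixed smooth unitary map. Since $df_m=0$ almost everywhere on $\{f\ge m\}$, we get $P\ge m^2-\Lambda m-\Lambda$.

**Step 4: conclusion.** Suppose first that $V\neq0$, so that $H\ge0$. Take $a$ from the Lemma. Choose $m$ so large that the Lemma applies and
$$m^2-\Lambda m-\Lambda\ge2\kappa,\qquad am\ge\Lambda+2\kappa .$$
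Over $Y$ the connection preserves $S\otimes(T\oplus T)$, so $|\nabla\psi|\ge|\nabla\psi_T|$ there. Combining (4), Step 3, and the Lemma for $\xi=\psi_T$ gives
$$
\begin{aligned}
\|B\psi\|^2&\ge2\kappa\|\psi\|^2+\int_Y|\nabla\psi_T|^2+(m^2-am)\int_L|\psi_T|^2-m\int_\Sigma|\psi_T|^2\\
&\ge\kappa\|\psi\|^2 .
\end{aligned}
$$
If $V=0$, then $T=0$, and the same bound follows for large $m$ from (4) and Step 3 alone.

By density, the bound holds on the Sobolev space $H^1(X;S\otimes W)$. As a bounded self-adjoint perturbation of $\mathcal D$, the odd operator $B$ is self-adjoint on this domain. Since $\Phi:H^1\to L^2$ is compact, $B^+$ is Fredholm and
$$\operatorname{ind}\mathcal D^+=\operatorname{ind}B^+=\dim\ker B^+-\dim\ker B^-=0 .$$
By Step 1, this is (3). ∎

## 5. Proof of the Theorem

We may assume $K\ne\emptyset$. In (B) we may also assume that $K$ has codimension zero, since otherwise $\operatorname{int}K=\emptyset$ and $\beta=0$. In (B) and (C), only classes whose degree has the parity of $n$ contribute to the integral.

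**The function $f$.** Let $d$ be the distance from $K$, and put $D_1=D+16/(r_0D)<D'$. On $\mathcal C$ define
$$
f=\begin{cases}
r_0d/8&\text{if }d\le D,\\
2/(D_1-d)&\text{if }D\le d<D_1,\\
\infty&\text{if }d\ge D_1 .
\end{cases}
$$
The first two formulas agree at $d=D$, so every truncation $f_m$ is Lipschitz. We have $f=0$ on $K$. Since $N_{D'}(K)\subset\mathcal C$, we have $f=\infty$ on $\partial_+\mathcal C:=\partial\mathcal C-\partial M$.

Almost everywhere, $df=0$ on $K$ and $|df|\le r_0/8$ on $N_D(K)$. On the rest of $\{f<\infty\}$, we have $|df|\le f^2/2$ and $f^2\ge(r_0D/8)^2=4r_0'$. The three curvature assumptions therefore give
$$
\tfrac14R+\tfrac34f^2-|df|\ \ge\ \min\Big\{\tfrac14\min_KR,\ \tfrac18r_0,\ \tfrac34r_0'\Big\}=:3\kappa>0
$$
almost everywhere on $\{f<\infty\}$. This verifies (i) in both applications below. Fix $\varepsilon>0$ with $n^2(\varepsilon+\varepsilon^2)\le\kappa$.

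**Parts (B) and (C) for even $n$.** Take
$$Y=\mathcal C,\qquad L=K,\qquad A=\mathcal C-\operatorname{int}K,$$
and represent $\beta$ by an $\varepsilon$-flat triple. Condition (ii) holds because $K$ misses $\partial\mathcal C$ and $R/4\ge3\kappa$ on $K$. Condition (iii) holds because $V=0$ in (B) and $H\ge0$ in (C). By (1), the class $[W^+,W^-,u]$ is the image of $\beta$ in $K^0(\mathcal C,\partial\mathcal C)$. So (3) is the desired conclusion.

**Part (A) for even $n$.** Take $A=\mathcal C$, and attach a collar $L=[-1,0]\times\partial M$ along $\Sigma=\partial M$. Extend the metric and the spin structure to $Y=L\cup A$. No curvature condition is needed on $L$.

Represent $\beta$ by $(V,\sigma)$ with $|F^V|,|\nabla\sigma|\le\varepsilon$. The Proposition applies to the triple $(0,V,\sigma)$, since $E=0$ and $H\ge0$.

Up to sign, $[T,T,u]$ is the image of $[u]$ under the connecting map $K^{-1}(\partial Y)\to K^0(Y,\partial Y)$. The class $[u]$ equals $\beta$ on $\partial_+\mathcal C$ and vanishes on the far end of the collar. The Chern character commutes with connecting maps, so (3) says that
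$$\int_{\partial_+\mathcal C}\widehat A(TM)\wedge\operatorname{ch}(\beta)=0 .$$
By Stokes' theorem on $\mathcal C$, the same integral over $\partial M$ vanishes. This proves (A), because $TM|_{\partial M}\cong T\partial M\oplus\mathbb R$.

**Odd $n$.** The products $M\times S^1$, $K\times S^1$ and $\mathcal C\times S^1$ satisfy the same geometric hypotheses. Let $\theta$ be the generator of $K^{-1}(S^1)$. Passing to these products and to $\beta\times\theta$ changes the integrals at most by a sign. In (B) and (C), the class $\beta\times\theta$ has the required almost flatness by definition.

For (A), let $Q_k$ be the flat bundle on $S^1$ obtained by pushing forward the trivial line bundle under $w\mapsto w^k$. Multiplication by $w$ is a unitary automorphism $\tau_k$ of $Q_k$, with $|\nabla\tau_k|=1/k$ and $\det\tau_k(z)=\pm z$. Thus $(Q_k,\tau_k)$ represents $\theta$. If $\beta=[U^+]-[U^-]$, then $\beta\times\theta$ is represented by
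$$
\big((U^+\boxtimes Q_k)\oplus(U^-\boxtimes Q_k),\ \ (1\boxtimes\tau_k)\oplus(1\boxtimes\tau_k^{-1})\big).
$$
Taking $U^\pm$ with small curvature and $k$ large shows that $\beta\times\theta$ is almost flat. In all three parts, the even-dimensional case now applies. ∎
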